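\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dB}{\dot B}
\newcommand{\tL}{\widetilde L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[SMCF in the critical Besov space]{A short proof of global well-posedness in the critical Besov space for the skew mean curvature flow in $\R^d$, $d\ge3$}
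\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Zhang and Zhou proved that the skew mean curvature flow in dimension $d\ge3$ is globally well-posed, in a modified heat gauge, for data that are small in $\dot B^{d/2-1}_{2,1}$, and that its solutions obey a Lipschitz bound one derivative lower. We give a shorter proof, which treats all dimensions together. We compare two solutions through their tangent planes. The resulting variable is measured in the same space as the second fundamental form, so one estimate gives the Lipschitz bound and, applied to a solution and its translates, the a priori bound. This estimate is proved in harmonic coordinates. The heat gauge is imposed afterwards by a contraction argument that uses no cancellation from the two correction terms. In particular, the theorem also holds in the unmodified heat gauge of Huang and Tataru.
\end{abstract}

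\maketitle
\tableofcontents

\section{Introduction}

The skew mean curvature flow (SMCF) moves an oriented submanifold of codimension two with velocity equal to its mean curvature vector turned through a right angle. For curves in $\R^3$ it is the vortex filament equation \cite{Has}, and in higher dimensions it models vortex membranes \cite{Khe}. For immersions $F(t,\cdot):\R^d\to\R^{d+2}$ it reads
\begin{equation}\label{smcf}
(\pa_tF)^\perp=J\mathbf H ,
\end{equation}
where $J$ is the complex structure of the normal bundle. The scaling $F\mapsto\mu^{-1}F(\mu^2t,\mu x)$ preserves the $\dB^{d/2-1}_{2,1}$ norm of the second fundamental form $\lambda$.

The local theory for compact submanifolds is due to Song and Sun \cite{SS} and Song \cite{So}. Li \cite{Li21,Li22} treated smooth perturbations of a plane. Huang and Tataru developed the low regularity local theory, first in the harmonic/Coulomb gauge \cite{HT22} and then in a heat gauge \cite{HT24,HT25}. Global results above scaling were proved by Huang, Li and Tataru \cite{HLT}, and for general cubic quasilinear Schr\"odinger equations by Ifrim and Tataru \cite{IT}. The critical Besov space was reached by Lai, Shao, Zhang and Zhou \cite{LSZZ} for $d\ge5$, and by Shao, Zhang and Zhou \cite{SZZ} for all $d\ge3$.

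The purpose of this paper is to give a simpler proof of the main theorem of \cite{SZZ}, stated below as Theorem~\ref{main}. The proof in \cite{SZZ} works throughout in a heat gauge with two specially chosen corrections. It propagates twelve bounds, including bilinear bounds with time delays, and it needs separate arguments for differences and for $d=3,4$. Three ideas let us avoid this.

The first is the choice of the difference variable. We do not subtract the second fundamental forms of two solutions $F,\tilde F$. We estimate instead the normal component $\eta$ of $\pa(\tilde F-F)$. The weak Lipschitz bound is a bound for $\eta$ at the critical regularity $d/2-1$, which is positive even for $d=3$. When $\tilde F$ is a translate of $F$, the variable $\eta$ is a difference quotient approximating $\lambda$. So the difference estimate contains the a priori estimate.

The second is to collect all the requirements on the coefficients in one Banach space $\cZ$. This space is stable under singular integrals and under multiplication by the critical Besov algebra. In harmonic coordinates the coefficients solve elliptic equations whose quadratic sources are wedge products of almost closed one-forms. A single null form estimate then places them in $\cZ$.

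The third is to impose the heat gauge last. Once the surfaces are known, it is a small data parabolic problem for a diffeomorphism and a phase, and standard Besov product rules solve it.

Much of the rest is borrowed. The gauge formulation comes from \cite{HT22,HT24}. Bilinear estimates on slices, combined with an interaction Morawetz estimate on three-dimensional slices, are the basis of \cite{LSZZ,SZZ}; they build on \cite{CKSTT,PV,IT}. The gain of a derivative from the Codazzi equations is also used in \cite{LSZZ} and \cite[Lemma 5.1]{SZZ}. In place of the div-curl lemma of those papers we use a local smoothing multiplier, as in \cite{Doi}, and transport of mass along Lipschitz curves, an idea which appears for the free equation in Hern\'andez \cite{Her}. Treating a variation like one more derivative of the solution goes back at least to work on Schr\"odinger maps \cite{BIKT}, and normal components of differences are used in \cite{HT25}. The only analytic results we quote are the Besov product rules and local existence for smooth graphs.

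Section~2 states the theorem, Section~3 contains preliminaries, and Section~4 introduces the spaces and the main estimate. Section~5 derives the equations. The linear and nonlinear estimates occupy Sections~6 and~7, and Section~8 concludes.

\section{The differentiated equations and the two gauges}

\subsection{Compatibility conditions and evolution equations}
Write $F_\alpha=\pa_\alpha F$, and let $g=I+h$ be the induced metric, with Christoffel symbols $\Gamma$. Let $\nu_1$, $\nu_2=J\nu_1$ be an orthonormal normal frame and $m=\nu_1+i\nu_2$. Extend the dot product bilinearly and set
\[
\lambda_{\alpha\beta}=m\cdot\pa_\alpha F_\beta,\quad \psi=g^{\alpha\beta}\lambda_{\alpha\beta},\quad A_\alpha=\pa_\alpha\nu_1\cdot\nu_2,\quad B=A_t=\pa_t\nu_1\cdot\nu_2 .
\]
Then \eqref{smcf} becomes $\pa_tF=\Re(i\psi\bar m)+V^\gamma F_\gamma$ for some vector field $V$. Any $\R^{d+2}$-valued function decomposes as $Y=Y^\gamma F_\gamma+\Re(Y^\perp\bar m)$ with $Y^\perp=m\cdot Y$. For $\mu\in\{t,1,\dots,d\}$ we have
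\begin{equation}\label{dY}
(\pa_\mu Y)^\perp=(\pa_\mu+iA_\mu)Y^\perp+\lambda_{\mu\gamma}Y^\gamma,\qquad
(\pa_\beta Y)^\gamma=\nabla_\beta Y^\gamma-\Re(Y^\perp\bar\lambda^\gamma_\beta),
\end{equation}
where $\lambda_{t\gamma}=m\cdot\pa_tF_\gamma=i(\pa_\gamma+iA_\gamma)\psi+\lambda_{\gamma\sigma}V^\sigma$.

Let $E=(F_1,\dots,F_d,\nu_1,\nu_2)$ and $\Omega_\mu=E^{-1}\pa_\mu E$. The connection $\Omega$ is flat. Its spatial flatness is expressed by the Gauss, Codazzi and Ricci equations, which we call the compatibility conditions. With $\nabla^A=\nabla+iA$ they give
\begin{equation}\label{gcr}
\operatorname{Ric}_{\alpha\beta}=\Re(\lambda_{\alpha\beta}\bar\psi-\lambda_{\alpha\gamma}\bar\lambda^\gamma_\beta),\quad
\nabla^A_\alpha\lambda_{\beta\gamma}=\nabla^A_\beta\lambda_{\alpha\gamma},\quad
\pa_\alpha A_\beta-\pa_\beta A_\alpha=\Im(\lambda^\gamma_\alpha\bar\lambda_{\beta\gamma}).
\end{equation}
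The remaining identities $\pa_t\Omega_\alpha-\pa_\alpha\Omega_t=[\Omega_\alpha,\Omega_t]$ amount to a quasilinear Schr\"odinger equation for $\lambda$ together with
\begin{equation}\label{evol}
\begin{gathered}
\pa_tg=\mathcal L_Vg+2K,\qquad K_{\alpha\beta}:=\Im(\psi\bar\lambda_{\alpha\beta}),\\
\pa_tA_\alpha-\pa_\alpha B=\Re(\lambda_\alpha^\gamma\overline{\nabla^A_\gamma\psi})-\Im(\lambda^\gamma_\alpha\bar\lambda_{\gamma\sigma})V^\sigma .
\end{gathered}
\end{equation}
These equations and the compatibility conditions form the \emph{differentiated system}. We identify its solutions $(h,\lambda,A)$ with pairs $(F,m)$; see Lemma~\ref{frame}.

\subsection{The harmonic gauge and the modified heat gauge}
Put $\fg^{\alpha\beta}=\sqrt{\det g}\,g^{\alpha\beta}$. The \emph{harmonic gauge} consists of harmonic coordinates and the Coulomb condition:
\begin{equation}\label{harm}
\pa_\alpha\fg^{\alpha\beta}=0,\qquad \pa_\alpha(\fg^{\alpha\beta}A_\beta)=0 .
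\end{equation}
The \emph{modified heat gauge} is
\begin{equation}\label{heat}
V^\gamma=g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}+W^\gamma,\qquad B=\nabla^\alpha A_\alpha+\cF ,
\end{equation}
and it makes \eqref{evol} parabolic. We allow any real $W$ and $\cF$ that are finite sums of the form
\begin{equation}\label{WF}
W=G\sum_{|j-l|\le4}\pa^{-1}P_j(G\lambda)\,P_l(G\lambda),\qquad \cF=\cR(G\lambda\lambda).
\end{equation}
Here each $G$ is an analytic function of $h$, and $\lambda$ is a component of $\lambda$ or $\bar\lambda$. The $P_j$ are Littlewood--Paley projections, and $\cR$, $\pa^{-1}$ denote Fourier multipliers that are smooth and homogeneous of degree $0$, $-1$. The corrections of \cite[Section 2.2 and Lemma 5.2]{SZZ} have this form. The choice $W=\cF=0$ is the heat gauge of \cite{HT24}.

\subsection{The main theorem}
From now on $d\ge3$, $s=\frac d2-1$ and $\dB^r_p=\dB^r_{2,p}(\R^d)$.

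\begin{theorem}\label{main}
Fix $W,\cF$ as in \eqref{WF}. Let $p=1$ if $d\ge4$, and $p=\infty$ if $d=3$. Suppose that $(g_0,\lambda_0,A_0)$ satisfies the compatibility conditions and \eqref{harm}, that $g_0\to I$ at infinity, and that
\[
\|(\pa h_0,\lambda_0,A_0)\|_{\dB^s_1}\le\ve
\]
with $\ve$ sufficiently small. Then the differentiated system in the gauge \eqref{heat} has a global solution with these data, unique in the sense of Remark~\ref{uniq}, and
\[
\|(\pa h,\lambda,A)\|_{C_t([0,\infty);\dB^s_1)}\lesssim\ve .
\]
The difference of two such solutions satisfies
\[
\|(\pa\delta h,\delta\lambda,\delta A)\|_{C_t([0,\infty);\dB^{s-1}_p)}\lesssim\|(\pa\delta h_0,\delta\lambda_0,\delta A_0)\|_{\dB^{s-1}_p}.
\]
\end{theorem}

\begin{remark}\label{uniq}
With the corrections of \cite{SZZ}, this is Theorem~2.1 there. Uniqueness is proved in \cite{SZZ} for solutions that obey the space-time bounds of the bootstrap. Here, likewise, it holds among small solutions for which a space-time norm is finite, namely the \emph{dispersive} solutions of Section~\ref{sec:spaces}. We do not claim unconditional uniqueness in $C_t\dB^s_1$.
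\end{remark}

\section{Notations and preliminaries}

\subsection{Notations}
The symbol of $P_k$ is supported in $2^{k-2}\le|\xi|\le2^k$, and $f_k=P_kf$, $f_{\le k}=P_{\le k}f$. The letter $e$ ranges over the $2d$ signed coordinate directions. We split $P_k=\sum_eP_{k,e}$, symmetrically under $\xi\mapsto-\xi$, so that the symbol of $P_{k,e}$ is supported in
\[
C_{k,e}=\{\xi:\ \xi\cdot e\ge c2^k,\ |\xi|\le2^k\},\qquad c=c(d)>0 .
\]
The letter $L$ denotes an average of translates, or of products of translates, against a measure of bounded mass. All our norms are translation invariant.

In schematic formulas we suppress indices, constants, finite sums and complex conjugates. We write $G$ for an analytic function of the frames under consideration, and $G_0$ for one that vanishes when they all equal $I$. ``Small'' means below a constant that depends only on $d,W,\cF$. No implicit constant depends on the time interval unless we say so.

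\subsection{Besov spaces}
Elements of homogeneous spaces are the sums of their dyadic pieces. We use the Chemin--Lerner norms $\|f\|_{\tL^q\dB^r_p}=\|2^{rk}\|f_k\|_{L^q_tL^2_x}\|_{\ell^p}$, and abbreviate
\[
\fA=\tL^\infty\dB^{s+1}_1,\qquad \fB_p=\tL^\infty\dB^s_p .
\]
Bony's decomposition gives the following rules, with H\"older's inequality in time; see \cite[Section 2.6]{BCD}.
\begin{enumerate}
\item[(P1)] $\dB^{d/2}_1\cdot\dB^r_p\subset\dB^r_p$ if $|r|<\frac d2$, or if $(r,p)$ is $(\frac d2,1)$ or $(-\frac d2,\infty)$.
\item[(P2)] Let $r,r'<\frac d2$. Then $\dB^r_1\cdot\dB^{r'}_\infty$ is contained in $\dB^{r+r'-d/2}_1$ if $r+r'>0$, and in $\dB^{-d/2}_\infty$ if $r+r'=0$. For the high-high part of the product, $r=\frac d2$ is also allowed.
\end{enumerate}
In particular $\fA$ is an algebra, and $G-G(I)$ is small in $\fA$ whenever $E-I$ is.

A \emph{solution} is a pair $(F,m)$ satisfying \eqref{smcf} such that $E-I$ is small in $\fA$, $V\in\fB_1$ and $B\in L^\infty\dB^{s-1}_\infty$. Then $\pa_tF\in\fB_1$ and $\pa_tE\in L^\infty\dB^{s-1}_\infty$. Hence $E-I$ is continuous in time with values in $\dB^{s+1}_1$. By interpolation,
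\begin{equation}\label{interp}
E-E(0)\in\fB_1\cap C_t\dB^s_1\quad\text{on bounded time intervals.}
\end{equation}

\subsection{Changes of gauge}
The first lemma is standard; compare \cite{Dan}.

\begin{lemma}\label{comp}
Let $\pa y-I$ and $\pa\tilde y-I$ be small in $\fA$, and let $(r,p)$ be as in \textup{(P1)}. Then composition with $y^{\pm1}$ is bounded on $\tL^\infty\dB^r_p$, and
\[
\|f\circ y^{\pm1}-f\circ\tilde y^{\pm1}\|_{\tL^\infty\dB^r_p}\lesssim\|y-\tilde y\|_{\fA}\|\pa f\|_{\tL^\infty\dB^r_p}.
\]
\end{lemma}
\begin{proof}
Composition is bounded on $\dot H^r$ for $0\le r\le1$, uniformly in time. The chain rule and (P1) extend this to $r<\frac d2+1$, and duality extends it to $r>-\frac d2$. Thus $\|P_k(f_j\circ y^{\pm1})\|_{L^2}\lesssim2^{r(j-k)}\|f_j\|_{L^2}$ for all such $r$. This gives every case except $(-\frac d2,\infty)$, which is dual to $(\frac d2,1)$. For the difference, differentiate along the segment from $y$ to $\tilde y$ and use (P1).
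\end{proof}

\begin{lemma}\label{frame}
Let $(g,\lambda,A)$ satisfy the compatibility conditions, with $(\pa h,\lambda,A)$ small in $\dB^s_1$. Then it comes from a pair $(F,m)$ with $\|E-I\|_{\dB^{s+1}_1}\sim\|(\pa h,\lambda,A)\|_{\dB^s_1}$, and $E$ is unique. For two such triples and $p=1,\infty$,
\[
\|\delta E\|_{\dB^s_p}\sim\|(\pa\delta h,\delta\lambda,\delta A)\|_{\dB^{s-1}_p}.
\]
\end{lemma}
\begin{proof}
Form $\Omega_\alpha$ from the triple, and solve $E=I+\Delta^{-1}\pa_\alpha(E\Omega_\alpha)$ by a Neumann series. The one-form $Y=dE-E\Omega$ is divergence free and $dY=-Y\wedge\Omega$. So $Y=\pa^{-1}(Y\Omega)$, and $Y=0$ by (P2). The matrix $E\operatorname{diag}(g^{-1},I_2)E^T$ is constant, hence equal to $I$. The symmetry of $\Gamma$ and $\lambda$ shows that the first $d$ columns of $E$ form a gradient $\pa F$. One half of the difference bound follows by solving $\delta E=\pa^{-1}(\delta E\,\tilde\Omega+E\,\delta\Omega)$ in $\dB^s_p$, and the other from $\Omega=E^{-1}\pa E$.
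\end{proof}

If the triple solves the differentiated system, the same equation for $\delta E$ gives $\pa_tE\in\dB^{s-1}_\infty$. Then $Y=\pa_tE-E\Omega_t$ satisfies $\pa Y=Y\Omega$ and so vanishes. This recovers \eqref{smcf}.

\begin{lemma}\label{rep}
Every solution is brought to the harmonic gauge by a change of coordinates $x\mapsto x+\phi$ and a rotation $m\mapsto e^{i\vartheta}m$ with
\[
\|(\pa\phi,\vartheta)\|_{\fA}\lesssim\|E-I\|_{\fA},\qquad \pa_t\phi\in\fB_1 .
\]
These are unique up to a constant in $\phi$. The result, called the \emph{harmonic representative}, is a solution whose norms are controlled by those of the original one.
\end{lemma}
\begin{proof}
The equations $\Delta_g(x+\phi)=0$ and $\nabla^\alpha(A_\alpha-\pa_\alpha\vartheta)=0$ read
\[
\pa\phi=\cR(G_0\pa\phi+G_0),\qquad \pa\vartheta=\cR(G_0\pa\vartheta+GA),
\]
with coefficients that depend only on $g$. Neumann series solve them in $\fA$ and $\fB_1$. Difference quotients in time satisfy the same linear equations, with sources bounded in $\tL^\infty\dB^{s-1}_1$ and $L^\infty\dB^{s-2}_\infty$ respectively. So we may normalize $\phi$ by $\pa_t\phi\in\fB_1$, and $\pa_t\vartheta\in L^\infty\dB^{s-1}_\infty$. Now apply Lemma~\ref{comp}.
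\end{proof}

\section{Function spaces for the bootstrap argument}\label{sec:spaces}

We work on a bounded time interval $I$. Fix $\kappa\ge0$ and put $\omega_k=1+\kappa2^k$. From here to the end of Section~\ref{sec:boot}, the $k$-th term of every Besov norm carries the extra factor $\omega_k$. Since $1\le\omega_k\le\omega_{k+1}\le2\omega_k$, the product rules hold uniformly in $\kappa$. We take $\kappa>0$ only once, to continue smooth solutions. Otherwise $\kappa=0$.

\subsection{Waves}
For $z\in\R$ let $|f|_e(t,z)$ be the $L^2$ norm of $f(t,\cdot)$ on the hyperplane $x\cdot e=z$. For Borel functions $\rho(t,z)\ge0$ and a speed $\Lambda>0$, define
\[
[\rho]^*_\Lambda=\sup_{\operatorname{Lip}\gamma\le\Lambda}\int_I\rho(t,\gamma(t))\,dt,\qquad
[\rho]_\Lambda=\sup_{[\rho']^*_\Lambda\le1}\iint\rho\rho'\,dz\,dt .
\]
The first increases with $\Lambda$ and the second decreases. For $v$ with spectrum in $C_{k,e}$, set
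\[
\|v\|_{X_{k,e}}=\|v\|_{L^\infty L^2}+2^{-\frac{d-2}4k}\|v\|_{L^4_{t,x}}
+2^{\frac k2}\big([\,|v|_e^2\,]^*_{c2^{k-1}}\big)^{\frac12}+\max_{e'}\,[\,|v|_{e'}^2\,]^{\frac12}_{C_12^k}.
\]
The constant $C_1=C_1(d)$ is fixed in Section~\ref{sec:lin}. The third term says that $v$ crosses every slow curve quickly, and the fourth that its mass travels with speed at most $C_12^k$. We fix an integer $n_0\ge10$ with $C_12^{-n_0}\le c/2$, and put
\[
\|u\|_{X_p}=\Big\|\omega_k2^{sk}\sum_e\|P_{k,e}u\|_{X_{k,e}}\Big\|_{\ell^p},\qquad
\|f\|_{X_k^*}=\max_e\sup_{\|v\|_{X_{k,e}}\le1}\|fv\|_{L^1_{t,x}}.
\]
The $X$ norms have the Fatou property and are subadditive in the time interval. Moreover
\begin{equation}\label{short}
\|v\|_{X_{k,e}}\lesssim(1+2^k|I|^{\frac12})\|v\|_{L^\infty L^2}+\|v\|_{L^2_{t,x}}^{\frac12}\|\pa_tv\|_{L^2_{t,x}}^{\frac12}.
\end{equation}
Indeed, Bernstein's inequality handles the second and third terms of the norm. Testing with constant curves bounds the fourth by $\|v\|_{L^2_xL^\infty_t}$.

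\subsection{Coefficients}
Define
\[
\|a\|_{\cG_k}=\max_e\inf_{a=a'+a''}\Big(\sum_j2^{\frac{d-1}2j}\big[\,|a'_j|_e\big]_{c2^{k-1}}+2^{\frac d2k}\|a''\|_{L^2_{t,x}}\Big).
\]
Bernstein's inequality on hyperplanes for $a'$, and H\"older's inequality for $a''$, give
\begin{equation}\label{test}
\|a|v|^2\|_{L^1_{t,x}}\lesssim2^{-k}\|a\|_{\cG_k}\|v\|^2_{X_{k,e}} .
\end{equation}
Coefficients of first order terms will lie in $\cZ$, and potentials in $\cQ$, where
\[
\|a\|_{\cZ}=\sup_k\|a\|_{\cG_k}+\|a\|_{\tL^2\dB^{s+1}_1}+\|a\|_{\fB_1},\qquad
\|q\|_{\cQ}=\sup_k2^{-k}\|q\|_{\cG_k}+\|q\|_{\tL^2\dB^s_1}.
\]
The operators $\cR$ and $P_{\le k}$ are bounded on all these spaces.

\subsection{The main estimate}
For a solution in the harmonic gauge on $[0,T]$, let
\[
\cN(T)=\|\lambda\|_{X_1}+\|E-I\|_{\fA}.
\]
A solution in any gauge is \emph{dispersive} if its harmonic representative has $\cN(T)<\infty$ for all finite $T$, with $\kappa=0$.

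Given two solutions $(F,m)$ and $(\tilde F,\tilde m)$, write $\delta$ for the second minus the first. Put $Z=\delta F$ and decompose
\[
\pa_\alpha Z=\Theta_\alpha^\gamma F_\gamma+\Re(\eta_\alpha\bar m).
\]

\begin{proposition}\label{key}
There is a small $\ve_1$ with the following property. If two solutions in the harmonic gauge both have $\cN(T)\le\ve_1$, then for $p=1,\infty$,
\[
\|\eta\|_{X_p}+\|\pa Z\|_{\fB_p}+\|\delta V\|_{\cQ}\lesssim\|\pa Z(0)\|_{\dB^s_p}.
\]
\end{proposition}

\section{Curvature structure and schematic form of the equations}

In this section the solutions are in the harmonic gauge. We write $\cA$ for any of $\pa g,A,V$, and $\Omega$ for $\cA$ or $\lambda$, so that $\pa G=G\Omega$. In schematic terms these symbols may refer to either solution.

\subsection{Equations for the coefficients}
Regard $\lambda_\sigma=\lambda_{\sigma\beta}dx^\beta$ as a one-form. By the Codazzi equations it is almost closed:
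\begin{equation}\label{closed}
d\lambda_\sigma=G\cA\lambda .
\end{equation}
By \eqref{gcr}, $\operatorname{Ric}$ and $dA$ have the form $G\,\lambda\wedge\lambda$. So does $K$, because
\begin{equation}\label{Kwedge}
K_{\alpha\beta}\ \text{ is the symmetric part of }\ g^{\gamma\sigma}\Im(\lambda_\sigma\wedge\bar\lambda_\alpha)_{\gamma\beta}.
\end{equation}
In harmonic coordinates $g^{\alpha\beta}\pa_\alpha\pa_\beta g=-2\operatorname{Ric}+G\,\pa g\,\pa g$. The Coulomb condition and the Ricci equation form a div-curl system for $A$. Next, $K$ is trace free, so $\pa_t\fg^{\alpha\beta}=\mathcal L_V\fg^{\alpha\beta}-2\sqrt{\det g}\,K^{\alpha\beta}$. Taking the divergence and using \eqref{harm},
\begin{equation}\label{Veq}
\pa_\alpha\pa_\gamma(\fg^{\alpha\gamma}V^\beta)=-2\pa_\alpha(\sqrt{\det g}\,K^{\alpha\beta}).
\end{equation}
Inverting the flat Laplacian in these three equations gives
\begin{equation}\label{Aeq}
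\cA=\cR(G_0\cA)+\pa^{-1}(G\,\pa g\,\cA+G\,\lambda\wedge\lambda).
\end{equation}
The Codazzi equations also give $\Re(\lambda^\gamma_\alpha\overline{\nabla^A_\gamma\psi})=\nabla_\gamma\Re(\lambda^\gamma_\alpha\bar\psi)-\frac12\pa_\alpha|\psi|^2$. Hence \eqref{evol} and the time derivative of the Coulomb condition yield
\begin{equation}\label{Beq}
\begin{aligned}
\pa_tg&=G\,\pa V+G\cA\cA+G\lambda\lambda,\\
B&=\cR(G_0B+G\lambda\lambda)+\pa^{-1}(G\cA\,\lambda\lambda+G\cA\,\pa_tg).
\end{aligned}
\end{equation}

\subsection{Equations for the difference}
Let $\Theta'$ stand for $\Theta$ or for a product $\eta\eta$. Note that $\eta$ and $\Theta$ are themselves of the form $G_0$. From $\tilde F_\alpha=F_\alpha+\pa_\alpha Z$ we get $\delta g=G\Theta'$, and more precisely
\begin{equation}\label{dg}
\delta\fg^{\alpha\beta}=\Theta^\gamma_\gamma\delta^{\alpha\beta}-\Theta^\beta_\alpha-\Theta^\alpha_\beta+G_0\Theta+G\eta\eta .
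\end{equation}
By \eqref{dY} and the symmetry of $\pa_\alpha\pa_\beta Z$,
\begin{equation}\label{curl}
d\eta=G\cA\eta+G\lambda\Theta,\qquad d\Theta^\gamma=G\cA\Theta+G\,\lambda\wedge\eta .
\end{equation}
Since $\pa_\alpha\delta\fg^{\alpha\beta}=0$, formula \eqref{dg} gives
\[
\pa_\alpha\Theta^\beta_\alpha=(\pa_\beta\Theta_\alpha^\alpha-\pa_\alpha\Theta_\beta^\alpha)+\pa(G_0\Theta+G\eta\eta).
\]
The bracket is a sum of components of the forms $d\Theta^\alpha$. So we know the divergence and the curl of each $\Theta^\beta$, and
\begin{equation}\label{Theq}
\Theta=\cR(G_0\Theta+G\eta\eta)+\pa^{-1}(G\cA\Theta+G\,\lambda\wedge\eta).
\end{equation}

As $m\cdot\tilde F_\alpha=\eta_\alpha$, we may write $m=\tilde g^{\alpha\beta}\eta_\alpha\tilde F_\beta+\mathsf a\tilde m+\mathsf b\overline{\tilde m}$, with $\mathsf a$ close to $1$. The relations $m\cdot m=0$ and $m\cdot\bar m=2$ give
\[
\mathsf b=G\eta\eta,\qquad |\mathsf a|^2=1+G\eta\eta .
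\]
Compute $m\cdot\pa_\beta\tilde F_\alpha$ once from the structure equations of $\tilde F$ and once from \eqref{dY}. The result is
\begin{equation}\label{star}
\mathsf a\tilde\lambda_{\alpha\beta}=\lambda_{\alpha\beta}+\pa_\beta\eta_\alpha+G\cA\eta+G\Theta'\lambda .
\end{equation}

We use \eqref{star} three times. First, absorbing $\Theta'$ into $G$,
\begin{equation}\label{deta}
\pa\eta=G\lambda+G\cA\eta .
\end{equation}

Second, insert \eqref{star} in $\Im(\tilde\lambda_\sigma\wedge\overline{\tilde\lambda}_\alpha)=|\mathsf a|^{-2}\Im(\mathsf a\tilde\lambda_\sigma\wedge\overline{\mathsf a\tilde\lambda_\alpha})$. The terms containing $\pa\eta$ are of the form $G\,d\eta_\sigma\wedge\lambda_\alpha$, and $d\eta_\sigma\wedge\lambda_\alpha=d(\eta_\sigma\lambda_\alpha)-\eta_\sigma\,d\lambda_\alpha$. By \eqref{closed} and \eqref{Kwedge}, $\delta K=G\pa(\eta\lambda)+G\Omega(\eta\lambda+\Theta'\lambda)$. So \eqref{Veq} gives
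\begin{equation}\label{dVeq}
\delta V=\cR(G_0\delta V+G\cA\Theta'+G\eta\lambda)+\pa^{-1}(G\Omega\,\eta\lambda+G\Omega\,\Theta'\lambda).
\end{equation}

Third, let $\zeta=(\pa_tZ)^\perp$ and $\xi^\gamma=(\pa_tZ)^\gamma$. By \eqref{star}, and since $\tilde m\cdot F_\gamma=-\tilde m\cdot\pa_\gamma Z$,
\begin{align*}
\zeta&=i\mathsf a\tilde\psi-i\mathsf b\overline{\tilde\psi}+\tilde V^\gamma\eta_\gamma-i\psi
=i\tilde g^{\beta\gamma}\pa_\beta\eta_\gamma+G\cA\eta+G\Theta'\lambda,\\
\xi&=\delta V+G\cA\Theta+G\eta\lambda+G\Theta\lambda .
\end{align*}
The normal component of $\pa_t\pa_\alpha Z=\pa_\alpha\pa_tZ$ is
\[
(\pa_t+iB)\eta_\alpha+\lambda_{t\gamma}\Theta^\gamma_\alpha=(\pa_\alpha+iA_\alpha)\zeta+\lambda_{\alpha\gamma}\xi^\gamma .
\]
In $\pa_\alpha\zeta$ we replace $\pa_\alpha\eta_\gamma$ by $\pa_\gamma\eta_\alpha$, using \eqref{curl}. This gives the Schr\"odinger equation
\begin{equation}\label{schr}
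i\pa_t\eta+\pa_\beta(\tilde g^{\beta\gamma}\pa_\gamma\eta)=a\,\pa\eta+q\,\eta+a_0\,\pa\lambda+q_0\,\lambda,
\end{equation}
where
\begin{equation}\label{coef}
\begin{aligned}
a&=G\cA,& q&=\pa(G\cA)+G\cA\cA+B,\\
a_0&=G\Theta',& q_0&=\pa(G\Theta')+G\Omega\Theta'+G\eta\lambda+\delta V .
\end{aligned}
\end{equation}

\section{Balance laws and the interaction Morawetz estimate}\label{sec:lin}

Write $g^{\alpha\beta}_{<k}=\delta^{\alpha\beta}+P_{\le k-n_0}(g^{\alpha\beta}-\delta^{\alpha\beta})$.

\begin{proposition}\label{lin}
Suppose that $\|h\|_{L^\infty}+\|\pa g^{-1}\|_{\cZ}+\|\pa_tg^{-1}\|_{\cQ}\lesssim\ve_1$. Let $v\in X_{k,e}$ with $\pa_tv\in L^2_{t,x}$, and let $i\pa_tv+\pa_\alpha(g^{\alpha\beta}_{<k}\pa_\beta v)=f$. Then
\[
\|v\|_{X_{k,e}}\lesssim\|v(0)\|_{L^2}+\|f\|_{X_k^*}.
\]
\end{proposition}

The proof occupies this section. By scaling and symmetry, take $k=0$ and $e=e_1$. Write $g$ for $g_{<0}$, and $\pa^\alpha=g^{\alpha\beta}\pa_\beta$. It suffices to bound the square of each of the four terms in $\|v\|=\|v\|_{X_{0,e}}$ by a multiple of
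\[
D=\|v(0)\|^2_{L^2}+\|f\|_{X_0^*}\|v\|+\ve_1\|v\|^2 .
\]

\subsection{Balance laws}
Put $M=|v|^2$, $\Pi^\alpha=2\Im(\bar v\pa^\alpha v)$ and
\[
S^{\alpha\beta}=4\Re(\pa^\alpha\bar v\,\pa^\beta v)-\pa_\gamma\pa_\sigma(g^{\alpha\gamma}g^{\beta\sigma}M).
\]
Then
\begin{equation}\label{laws}
\pa_tM+\pa_\alpha\Pi^\alpha=\mathcal E_0,\qquad \pa_t\Pi^\alpha+\pa_\beta S^{\alpha\beta}=\mathcal E^\alpha,\qquad \|\mathcal E_0\|_{L^1_{t,x}}+\|\mathcal E^\alpha\|_{L^1_{t,x}}\lesssim D .
\end{equation}
To see this, recall that the left sides vanish when $f=0$ and $g$ is constant. So every error term is of one of two types. The first is $f\bar v$ with at most one derivative, multiplied by a bounded function. The second is quadratic in $v$ and its derivatives, and contains a factor $\pa_tg$ or $\pa^ng$ with $1\le n\le3$. Derivatives are averages of translates, since all frequencies are bounded. The first type is therefore controlled by $\|f\|_{X^*_0}\|v\|$, and the second by \eqref{test}.

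Integrating the mass law gives $\|v\|^2_{L^\infty L^2}\lesssim D$.

\subsection{Estimates along curves}
Choose a real Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $[-\frac c2,\frac c2]$. Let $\Phi$ be a primitive of $\chi^2$, and let $\operatorname{Lip}\gamma\le\frac c2$. Evaluating $\chi$ and $\Phi$ at $x_1-\gamma(t)$, we have
\[
\frac d{dt}\int\Phi M=2\Im\int\overline{\chi v}\,\pa_1(\chi v)-\dot\gamma\|\chi v\|_{L^2}^2+O\Big(\ve_1\int\chi^2|v||\pa v|\Big)+\int\Phi\mathcal E_0 .
\]
The spectrum of $\chi v$ is bounded and lies in $\xi_1\ge\frac c2$. So the first two terms add up to at least $\frac c2\|\chi v\|^2_{L^2}\gtrsim|v|_e^2(t,\gamma(t))$. The time integral of the third is $O(\ve_1\|v\|^2)$, by averaging over the translates of $\gamma$. Hence $[\,|v|_e^2\,]^*_{c/2}\lesssim D$.

Now fix any direction $e'$. Integrate the mass law over the hyperplanes $x\cdot e'=z$, and convolve in $z$ with $\langle z\rangle^{-2}$. We get
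\[
\pa_t\rho+\pa_zj=\mathcal E,\qquad \rho=\langle z\rangle^{-2}*|v|_{e'}^2,\qquad \|\mathcal E\|_{L^1_{t,z}}\lesssim D .
\]
Since $v$ has bounded spectrum, $|v|_{e'}^2+|\pa v|_{e'}^2\lesssim\rho$. It follows that $|j|+|\pa_zj|+|\pa_z\rho|\le C_1\rho$ for a constant $C_1(d)$; this fixes $C_1$. The velocity $j/\rho$, taken to be zero when $v(t)=0$, is thus Lipschitz in $z$ and bounded by $C_1$. By the method of characteristics, $\rho$ is obtained by transporting $\rho(0)$ and $\mathcal E$ along $C_1$-Lipschitz curves. Therefore
\[
\iint\rho\rho'\le(\|\rho(0)\|_{L^1}+\|\mathcal E\|_{L^1})\,[\rho']^*_{C_1},
\]
which gives $[\,|v|_{e'}^2\,]_{C_1}\lesssim D$.

\subsection{Interaction Morawetz estimate}
Write $x=(x',x'')\in\R^3\times\R^{d-3}$ and $b(x)=|x'|$. Subscripts on $b$ denote derivatives. The quantity $\mathcal I=\iint b_\alpha(x-y)\Pi^\alpha(x)M(y)\,dx\,dy$ is $O(D^2)$. By \eqref{laws},
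\[
\frac{d\mathcal I}{dt}=\iint b_{\alpha\beta}(x-y)\big(S^{\alpha\beta}(x)M(y)-\Pi^\alpha(x)\Pi^\beta(y)\big)\,dx\,dy+O_{L^1_t}(D^2).
\]
The Hessian of $b$ is even and nonnegative. By the Cauchy--Schwarz inequality and symmetry in $x,y$, the first term of $S$ dominates the term $\Pi\Pi$. The second term of $S$ contributes
\[
-\iint b_{\alpha\beta\gamma\sigma}(x-y)\,(g^{\alpha\gamma}g^{\beta\sigma}M)(x)\,M(y)\,dx\,dy=(8\pi+O(\ve_1))\Big\|\int M\,dx''\Big\|^2_{L^2(\R^3)}.
\]
Here we used that $\Delta^2|x'|=-8\pi\delta_0$, and that convolution with $\pa^4|x'|$ is bounded on $L^2(\R^3)$. Integration in time and Bernstein's inequality in $x''$ give $\|v\|^4_{L^4_{t,x}}\lesssim D^2$. This proves Proposition~\ref{lin}.\qed

\section{Nonlinear estimates}

\subsection{Products}

\begin{lemma}\label{mod}
Let $\cY$ be one of $\cG_k,\cZ,\cQ,\fB_\infty$, and let $p=1,\infty$. Then
\begin{gather}
\|\varphi a\|_{\cY}\lesssim\|\varphi\|_{\fA}\|a\|_{\cY},\qquad
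\|P_l(\varphi_ja)\|_{\cY}\lesssim2^{\frac32(l-j)}\|\varphi_j\|_{\fA}\|a\|_{\cY}\quad(l\le j),\label{m1}\\
\big\|\,\|\pa^{-1}P_l(fa)\|_{\cY}\big\|_{\ell^p_l}\lesssim\|f\|_{\fB_p}\|a\|_{\cY},\label{m2}\\
\|fa\|_{\cQ}\lesssim\|f\|_{\fB_1}\|a\|_{\cZ},\qquad\|\pa a\|_{\cQ}\lesssim\|a\|_{\cZ}.\label{m3}
\end{gather}
\end{lemma}
\begin{proof}
For the Besov norms and for $L^2_{t,x}$, \eqref{m1} follows from (P1) and Bernstein's inequality; the high-high gain is at least $2^{\frac d2(l-j)}$. For the remaining part of $\cG_k$, note that $|\varphi_j|_e\lesssim2^{-\frac{d-1}2j}\|\varphi_j\|_{\fA}$. Bernstein's inequality on hyperplanes, applied at the lowest of the three frequencies, gives
\begin{equation}\label{slice}
|P_l(\varphi_ja_{j'})|_e\lesssim2^{\frac{d-1}2(\min(j,j',l)-j)}\|\varphi_j\|_{\fA}\,L|a_{j'}|_e .
\end{equation}
Multiply by $2^{\frac{d-1}2l}$ and compare with $2^{\frac{d-1}2j'}|a_{j'}|_e$. The ratio is $O(\|\varphi_j\|_\fA)$ if $l=\max(j,j')+O(1)$, and it gains $2^{(d-1)(l-j)}$ otherwise. This proves \eqref{m1}.

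Next, $\|f_j\|_{\fA}\sim2^j\|f_j\|_{\fB_1}$. So \eqref{m1} gives $\|\pa^{-1}P_l(f_ja)\|_{\cY}\lesssim2^{-|j-l|/2}\|f_j\|_{\fB_1}\|a\|_{\cY}$, and \eqref{m2} follows.

The Besov parts of \eqref{m3} follow from (P1). For the $\cG_k$ part, use $\|f_{\le k}\|_{\fA}\lesssim2^k\|f\|_{\fB_1}$ and \eqref{m1}, together with
\[
\|f_{>k}\,a\|_{L^2_{t,x}}\le\|f_{>k}\|_{L^\infty L^2}\|a\|_{L^2L^\infty}\lesssim2^{-sk}\|f\|_{\fB_1}\|a\|_{\cZ}.
\]
Similarly, $\pa a_{\le k}=2^kLa$ and $\|\pa a_{>k}\|_{L^2_{t,x}}\lesssim2^{-sk}\|a\|_{\cZ}$.
\end{proof}

\begin{lemma}\label{bil}
Let $j\le l$. If $u\in X_{j,e'}$ and $w\in X_{l,e}$, then
\begin{equation}\label{b1}
\|uw\|_{L^2_{t,x}}\lesssim2^{\frac{d-1}2j-\frac l2}\|u\|_{X_{j,e'}}\|w\|_{X_{l,e}} .
\end{equation}
If $\|u\|_{X_{j,e'}}\le\omega_j^{-1}2^{-sj}$ and $\|w\|_{X_{l,e}}\le\omega_l^{-1}2^{-sl}$, then
\begin{equation}\label{b2}
\|uw\|_{\cZ}+2^l\|uw\|_{\cQ}\lesssim2^{\frac{j+l}2}.
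\end{equation}
Consequently, for general $u$ and $w$,
\begin{equation}\label{b3}
\|uw\|_{\cQ}\lesssim\|u\|_{X_1}\|w\|_{X_\infty}.
\end{equation}
\end{lemma}
\begin{proof}
In every direction $e''$ we have $|uw|_{e''}\lesssim2^{\frac{d-1}2j}|u|_{e''}|w|_{e''}$. If $j\le l-n_0$, take $e''=e$ and use
\[
\iint|u|_e^2|w|_e^2\le[\,|u|_e^2\,]_{C_12^j}\,[\,|w|_e^2\,]^*_{c2^{l-1}} .
\]
Otherwise use the two $L^4$ norms. This proves \eqref{b1}.

The product $uw$ has frequency $O(2^l)$. So the Besov parts of \eqref{b2} follow from \eqref{b1} and Bernstein's inequality. It remains to show that
\[
\|uw\|_{\cG_k}\lesssim2^{\frac{j+l}2}\min(1,2^{\frac d2(k-l)}).
\]
If $l>k-n_0$, put $uw$ in $L^2_{t,x}$ and use \eqref{b1}. If $l\le k-n_0$, put it in the first part of the norm. By the Cauchy--Schwarz inequality that part is at most a multiple of
\[
2^{\frac{d-1}2(j+l)}[\,|u|_{e''}^2\,]^{\frac12}_{C_12^j}[\,|w|_{e''}^2\,]^{\frac12}_{C_12^l}\lesssim2^{\frac{j+l}2}.
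\]
Finally, \eqref{b3} follows by summing the factor $2^{-|j-l|/2}$.
\end{proof}

\begin{lemma}[Null forms]\label{null}
For one-forms $u$ and $w$,
\begin{align*}
\|\pa^{-1}(G\,u\wedge w)\|_{\cZ}\lesssim{}&\|u\|_{X_1}\|w\|_{X_\infty}+\|w\|_{X_\infty}\sum_j\|\pa^{-1}P_j\,du\|_{\cZ}\\
&+\|u\|_{X_1}\sup_l\|\pa^{-1}P_l\,dw\|_{\cZ}.
\end{align*}
\end{lemma}
\begin{proof}
Since $\pa^{-1}(G\pa a)=\cR(Ga)-\pa^{-1}(\pa G\,a)$, Lemma~\ref{mod} lets us assume that $G=1$. If $|j-l|>4$, then $u_j\wedge w_l$ has frequency comparable to $2^{\max(j,l)}$, and \eqref{b2} suffices. If $|j-l|\le4$, take the Hodge decompositions $u_j=d\varphi+r$ and $w_l=d\varphi'+r'$. Here $\varphi=\pa^{-1}u_j$ and $r=\pa^{-1}P_jdu$, and likewise for $w_l$. Then
\[
u_j\wedge w_l=d(\varphi\,d\varphi')+r\wedge w_l+d\varphi\wedge r' .
\]
The first term contributes $\cR(\varphi\,d\varphi')$, which is bounded by \eqref{b2}. The other two are bounded by \eqref{m2}, with $f=w_l$ and $f=d\varphi$.
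\end{proof}

\subsection{Estimates for the coefficients}
Below we absorb terms in norms that are not known beforehand to be finite. This is justified as follows. Each unknown $u$ satisfies a linear equation $u=u_0+\mathcal Ku$, with $u_0$ in the desired space. The operator $\mathcal K$ is built from the operations of Lemma~\ref{mod}, and it has small norm on that space. It also has small norm on an unweighted space that contains $u$, namely $L^\infty\dB^{s-1}_\infty$ for $B$ and $\fB_\infty$ for the other unknowns. Hence $u=\sum_n\mathcal K^nu_0$.

\begin{proposition}\label{back}
If $\cN(T)\le\ve_1$, then $\|\cA\|_{\cZ}+\|(\pa_tg,B)\|_{\cQ}\lesssim\|\lambda\|_{X_1}^2$.
\end{proposition}
\begin{proof}
By \eqref{closed} and \eqref{m2}, $\sum_j\|\pa^{-1}P_jd\lambda_\sigma\|_{\cZ}\lesssim\ve_1\|\cA\|_{\cZ}$. So \eqref{Aeq} and Lemmas~\ref{mod} and~\ref{null} give $\|\cA\|_{\cZ}\lesssim\ve_1\|\cA\|_{\cZ}+\|\lambda\|^2_{X_1}$. The bounds for $\pa_tg$ and then $B$ follow from \eqref{Beq}, Lemma~\ref{mod} and \eqref{b3}.
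\end{proof}

\begin{proposition}\label{diff}
If both solutions have $\cN(T)\le\ve_1$ and $\eta\in X_\infty$, then
\[
\|\Theta'\|_{\cZ}+\|\delta V\|_{\cQ}\lesssim\ve_1\|\eta\|_{X_\infty}.
\]
\end{proposition}
\begin{proof}
We begin with $\eta\eta$. By \eqref{deta}, $\eta\eta=\pa^{-1}(G\lambda\eta+G\cA\,\eta\eta)$. The two Besov norms in $\cZ$ are therefore bounded by \eqref{b3}, (P1) and (P2), after absorbing the last term.

For the $\cG_k$ norm, write $\eta\eta=\sum_{j\le l}\eta_j\eta_l$. By \eqref{deta} again,
\[
\eta_l=\pa^{-1}P_l(G\lambda)+\pa^{-1}a_l,\qquad a=G\cA\eta,\qquad \|a\|_{\cZ}\lesssim\ve_1 .
\]
Consider first $\sum_l\eta_{\le l}\,\pa^{-1}a_l$, and split $a=a'+a''$ as in the definition of $\cG_k$. We have $\|\eta_{\le l}\|_{\fA}\lesssim2^l\|\eta\|_{X_\infty}$. So the terms containing $a'_l$ are summable. Those containing $a''_l$ are almost orthogonal in $L^2_{t,x}$, by the high-high gain in \eqref{m1}. The total is $O(\ve_1\|\eta\|_{X_\infty})$.

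For the other contribution it suffices to prove that, for $j\le l$,
\[
\|\eta_jP_l(G\lambda_n)\|_{\cG_k}\lesssim2^{\frac{j+l}2}2^{-\frac{|l-n|}2}\|\eta\|_{X_\infty}\|\lambda_n\|_{X_1},
\]
because this is summable in $j,l,n$ after multiplication by $2^{-l}$. If $n<l+n_0$, write the product as $L(G,\eta_j,\lambda_n)$. Then \eqref{m1} and \eqref{b2} give the factor $2^{(j+n)/2}$, as required. If $n\ge l+n_0$, then \eqref{slice} gives
\[
|P_l(G\,P_{n,e}\lambda)|_{e''}\lesssim2^{\frac{d-1}2(l-n)}L|P_{n,e}\lambda|_{e''}.
\]
For separated frequencies, the proof of the $\cG_k$ bound in Lemma~\ref{bil} uses only these hyperplane norms of the high frequency factor. It therefore gives the factor $2^{\frac{d-1}2(l-n)}2^{(j+n)/2}$, which suffices because $d\ge3$. Thus $\|\eta\eta\|_{\cZ}\lesssim\ve_1\|\eta\|_{X_\infty}$.

Next, \eqref{curl} and \eqref{m2} give
\[
\sup_l\|\pa^{-1}P_l\,d\eta\|_{\cZ}\lesssim\ve_1\|\eta\|_{X_\infty}+\ve_1\|\Theta\|_{\cZ}.
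\]
Hence \eqref{Theq} and Lemmas~\ref{mod} and~\ref{null} yield $\|\Theta\|_{\cZ}\lesssim\ve_1\|\Theta\|_{\cZ}+\ve_1\|\eta\|_{X_\infty}$.

Finally, $\eta\lambda$, $\Theta'\lambda$ and $\cA\Theta'$ are $O(\ve_1\|\eta\|_{X_\infty})$ in $\cQ$, by \eqref{b3} and \eqref{m3}. The bound for $\delta V$ follows from \eqref{dVeq} and Lemma~\ref{mod}.
\end{proof}

\subsection{The source terms}

\begin{lemma}\label{source}
For $p=1,\infty$,
\[
\big\|\omega_k2^{sk}\|P_{k,e}(a\,\pa w+qw)\|_{X_k^*}\big\|_{\ell^p}\lesssim(\|a\|_{\cZ}+\|q\|_{\cQ})\|w\|_{X_p}.
\]
The commutators $P_{k,e}\pa_\alpha(g^{\alpha\beta}\pa_\beta w)-\pa_\alpha(g^{\alpha\beta}_{<k}\pa_\beta P_{k,e}w)$ obey the same bound, with $a=\pa g^{-1}$ and $q=0$.
\end{lemma}
\begin{proof}
Let $v$ have norm one in some $X_{k,e'}$. The parts $a_{\le k-n_0}$ and $q_{\le k-n_0}$ interact only with those $w_j$ for which $|j-k|\le4$. Their contribution is acceptable by \eqref{test} and the Cauchy--Schwarz inequality.

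For the rest, \eqref{b1} gives $\|v\,Lw_j\|_{L^2_{t,x}}\lesssim2^{-|j-k|/2}\|w\|_{X_\infty}$. When $l>k-n_0$, the pieces $a_l$ and $q_l$ interact only with $w_{\le l+2n_0}$. So they contribute at most a multiple of
\[
\|w\|_{X_\infty}\sum_{l>k-n_0}\big(2^l\|a_l\|_{L^2_{t,x}}+\|q_l\|_{L^2_{t,x}}\big).
\]
This is acceptable because $s>0$.

The commutator equals
\[
2^k\sum_{|j-k|\le4}L(\pa g^{-1}_{<k},w_j)+2^k\sum_{l>k-n_0}L(P_lg^{-1},\pa w_{\le l+2n_0}),
\]
and these two sums are of the two types just treated.
\end{proof}

\section{Proof of the main theorem}

\subsection{Closing the bootstrap argument}\label{sec:boot}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume that the right side is finite, and we first check that $\eta\in X_p$. By \eqref{interp}, $\pa Z$ and $\eta$ lie in $\fB_p\cap\fA$. By Proposition~\ref{back}, $\pa_t\eta\in\tL^\infty\dB^{s-1}_1+\tL^2\dB^s_1$. Hence \eqref{short} shows that $\|\eta\|_{X_p}$ is finite, with a bound that depends on $T$.

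By Propositions~\ref{back} and~\ref{diff}, Lemma~\ref{mod} and \eqref{b3}, the coefficients \eqref{coef} satisfy
\[
\|a\|_{\cZ}+\|q\|_{\cQ}\lesssim\ve_1,\qquad \|a_0\|_{\cZ}+\|q_0\|_{\cQ}\lesssim\|\eta\|_{X_\infty}.
\]
Apply $P_{k,e}$ to \eqref{schr}. Proposition~\ref{lin} and Lemma~\ref{source} give
\[
\|\eta\|_{X_p}\lesssim\|\eta(0)\|_{\dB^s_p}+\ve_1\|\eta\|_{X_p}+\|\eta\|_{X_\infty}\big(\|\lambda\|_{X_1}+\|\tilde\lambda\|_{X_1}\big).
\]
The last two terms are absorbed. The bounds for $\pa Z=G\eta+G\Theta$ and $\delta V$ now follow from Proposition~\ref{diff}.
\end{proof}

\begin{proposition}\label{apriori}
Let a solution in the harmonic gauge satisfy $\cN(T)<\infty$ and $\|E(0)-I\|_{\dB^{s+1}_1}\lesssim\ve$, where $\ve\ll\ve_1$. Then $\cN(T)\lesssim\ve$.
\end{proposition}
\begin{proof}
Suppose first that $\cN(T)\le\ve_1$. Apply Proposition~\ref{key} with $p=1$ to the solution and its translate by $\tau$ in the variable $x_\beta$. This gives $\|\eta\|_{X_1}\lesssim|\tau|\ve$. As $\tau\to0$ we have $\eta_\alpha/\tau\to\lambda_{\alpha\beta}$, so $\|\lambda\|_{X_1}\lesssim\ve$ by Fatou's lemma. Since $\pa E=G\lambda+G\cA$, Proposition~\ref{back} gives $\cN(T)\lesssim\ve$.

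In general, $\cN$ is nondecreasing and left continuous. By \eqref{short} and dominated convergence in $k$, we have $\cN(0+)\lesssim\ve$, and $\cN(t+)\lesssim\cN(t)$ for $0<t<T$. As $\ve\ll\ve_1$, the first paragraph shows that $\cN$ never exceeds $\ve_1$.
\end{proof}

\subsection{Existence in the harmonic gauge}
We use the following local result of Li \cite[Lemma 3.3]{Li22}, which rests on \cite{Li21,SS,So}.

\smallskip
\emph{If $u_0\in H^\infty(\R^d;\R^2)$, then \eqref{smcf} has a local solution $F=(x,u)$ with $u\in C_tH^\infty$ and $u(0)=u_0$. It can be continued in this class as long as $\pa u$ and the second fundamental form stay bounded in $L^\infty$.}
\smallskip

Let $m_*=m_*(\pa F)$ be the normal frame obtained by the Gram--Schmidt process from the last two coordinate vectors of $\R^{d+2}$.

Suppose that $u_0\in H^\infty$ and $\|\pa u_0\|_{\dB^{s+1}_1}\lesssim\ve$. As long as $\pa u$ is small in $\fA$, the pair $(F,m_*)$ has a harmonic representative. By elliptic regularity its frame satisfies $\pa E\in C^1_tH^\infty$. So \eqref{short} gives $\cN(T)<\infty$ for every $\kappa$. Choose $\kappa>0$, depending on $u_0$, so small that the weighted norm of $E(0)-I$ is still $O(\ve)$. Proposition~\ref{apriori} then gives $\cN(T)\lesssim\ve$, and in particular $\|\lambda\|_{L^\infty}\lesssim\ve/\kappa$. By Lemma~\ref{comp} it also gives $\|\pa u\|_{\fA}\lesssim\ve$, without weights. By continuity, the smooth solution is global and these bounds hold for all $T$. From now on $\kappa=0$.

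Now take data as in Theorem~\ref{main}, and let $(F_0,m_0)$ be given by Lemma~\ref{frame}. By Lemma~\ref{comp}, $F_0$ parametrizes the graph of a function $u_0$ with $\|\pa u_0\|_{\dB^{s+1}_1}\lesssim\ve$. Let $(F^n,m^n)$ be the harmonic representative of the global solution with data $\sum_{|k|\le n}P_ku_0$. The functions $(\pa\phi,\vartheta)$ of Lemma~\ref{rep} are unique and depend continuously on $\pa u_0\in\dB^{s+1}_1$. So, after translations, $(F^n,E^n)(0)$ converges locally uniformly to $(F_0,E_0)$.

The functions $E^n-I$, $\pa_tF^n$ and $\pa_tE^n$ are bounded in $\fA$, $\fB_1$ and $L^\infty\dB^{s-1}_\infty$ respectively. Since $s>0$, a subsequence of $(F^n,E^n,\pa E^n)$ converges in $C_tL^2_{\rm loc}$ on bounded time intervals. The limit satisfies \eqref{smcf} and \eqref{harm}. It has $E(t)-E_0\in\dB^{s-1}_\infty$, so the normalization at infinity is kept. By Fatou's lemma it is a global solution with $\cN(T)\lesssim\ve$ for all $T$.

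\subsection{Passage to the modified heat gauge}
Let $(F,m)$ be this solution, and let $A^*_\mu=G\,\pa_\mu\pa F$ be the connection of the frame $m_*$. Write $m_0=e^{i\theta_0}m_*(\pa F_0)$, so that $\theta_0=G_0(E_0)$. We look for $y$ and $\theta$, with $y(0)=x$ and $\theta(0)=\theta_0$, such that the pair defined by
\[
\hat F\circ y=F,\qquad \hat m\circ y=e^{i\theta}m_*
\]
satisfies \eqref{heat}. Hats will denote the quantities attached to this pair. Its frame is
\begin{equation}\label{Ehat}
\hat E=\big(\pa F\,(\pa y)^{-1},\ e^{i\theta}m_*\big)\circ y^{-1}.
\end{equation}
The transformation laws are
\[
\hat V\circ y=V\cdot\pa y-\pa_ty,\qquad (\hat g^{\alpha\beta}\hat\Gamma_{\alpha\beta})\circ y=-\Delta_gy,\qquad
\hat B\circ y=A^*_t-\pa_t\theta-(\hat A\circ y)\cdot\pa_ty .
\]
Moreover $\Delta_g=g^{\alpha\beta}\pa_\alpha\pa_\beta$ on functions. So \eqref{heat} is equivalent to $(\pa_t-\Delta)(y,\theta)=(N_1,N_2)$, where
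\begin{align*}
N_1&=(\Delta_g-\Delta)y+V\cdot\pa y-\hat W\circ y,\\
N_2&=(\Delta_g-\Delta)\theta+A^*_t-\nabla^\alpha A^*_\alpha-(\hat A\circ y)\cdot(\Delta y+N_1)-\hat\cF\circ y .
\end{align*}
We solve this system by iteration. The heat kernel bound for each dyadic piece gives
\begin{equation}\label{par}
\|w\|_{\tL^\infty\dB^r_p}\lesssim\|w(0)\|_{\dB^r_p}+\|(\pa_t-\Delta)w\|_{\tL^\infty\dB^{r-2}_p+\tL^2\dB^{r-1}_p}.
\end{equation}

Fix $\ve_2$ with $\ve\ll\ve_2\ll1$, and consider the ball $\|(\pa y-I,\theta)\|_{\fA}\le\ve_2$. There $\|\hat E-I\|_{\fA}\lesssim\ve_2$. By \eqref{WF}, (P1), (P2) and Lemma~\ref{comp},
\begin{equation}\label{strong}
\|N_1\|_{\fB_1}+\|N_2\|_{\tL^\infty\dB^{s-1}_1}\lesssim\ve+\ve_2\|(\pa y-I,\theta)\|_{\fA}.
\end{equation}
By \eqref{par}, the iteration preserves the ball.

Next take two elements of the ball, attached to two solutions in the harmonic gauge, which may coincide. With $p$ as in Theorem~\ref{main}, put
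\[
D=\|\delta y\|_{\fA}+\|\delta\theta\|_{\fB_p},\qquad S=\|\pa Z\|_{\fB_p}+\|\delta V\|_{\tL^2\dB^s_1}.
\]
By \eqref{Ehat} and Lemma~\ref{comp}, $\|\delta\hat E\|_{\fB_p}\lesssim D+S$. We claim that
\begin{equation}\label{weak}
\|\delta N_1\|_{\tL^\infty\dB^{s-1}_1+\tL^2\dB^s_1}+\|\delta N_2\|_{\tL^\infty\dB^{s-2}_p+\tL^2\dB^{s-1}_p}\lesssim S+\ve_2D .
\end{equation}

For $\delta N_1$, the terms $G_0\,\pa^2\delta y$ and $\delta V\cdot\pa y$ are covered by (P1). The terms $\delta g\,\pa^2y$ and $V\cdot\pa\delta y$ are covered by the inclusion $\dB^s_1\cdot\dB^s_\infty\subset\dB^{s-1}_1$. The same inclusion and the high-high case of (P2) give
\[
\|\delta\hat W\|_{\tL^\infty\dB^{s-1}_1}\lesssim\ve_2\|\delta\hat E\|_{\fB_p},
\]
and Lemma~\ref{comp} handles the composition with $y$.

For $\delta N_2$, note that $\pa_tZ$ and $\delta N_1$ lie in $\tL^\infty\dB^{s-1}_p+\tL^2\dB^s_1$. The terms that come from the second summand are covered by (P1) and (P2). Every other term, including $\delta\hat\cF$ and the change of its composition with $y$, is covered by Lemma~\ref{comp} and one of the inclusions
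\[
\dB^{s+1}_1\cdot\dB^{s-2}_p\subset\dB^{s-2}_p,\qquad
\dB^s_1\cdot\dB^{s-1}_p\subset\dB^{s-2}_p,\qquad
\dB^{s-1}_1\cdot\dB^s_p\subset\dB^{s-2}_p .
\]
These hold with $p=1$ when $d\ge4$. When $d=3$ we have $s-2=-\frac d2$, and they are the endpoint cases of (P1) and (P2), with $p=\infty$. This is the only place where the dimension affects the choice of $p$. Finally, each occurrence of $\delta y$ or $\delta\theta$ comes with a factor of size $O(\ve_2)$. This proves \eqref{weak}.

Fix $T<\infty$. If $(y,\theta)$ is in the ball and $(\pa_ty,\pa_t\theta)\in\fB_1\times\tL^\infty\dB^{s-1}_1$, then interpolation shows that it is at finite distance $D$ from $(x,\theta_0)$ on $[0,T]$. By \eqref{strong}, this applies to every iterate and to every solution in the ball. The elements of the ball at finite distance from $(x,\theta_0)$ form a complete metric space, by Fatou's lemma. By \eqref{par} and \eqref{weak} with $S=0$, the iteration is a contraction on this space. So there is exactly one solution $(y,\theta)$ in the ball, and \eqref{strong} shows that its norm is $O(\ve)$.

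Since $T$ is arbitrary, $(\hat F,\hat m)$ is a global dispersive solution in the gauge \eqref{heat}, with $\|\hat E-I\|_{\fA}\lesssim\ve$. This gives existence and the first bound of Theorem~\ref{main}.

Now take two initial data sets whose difference lies in $\dB^{s-1}_p$. By Lemma~\ref{frame} and the previous paragraphs, $D$ is finite on bounded intervals. Then \eqref{par}, \eqref{weak} and Proposition~\ref{key} give
\[
\|\delta\hat E\|_{\fB_p}\lesssim D+S\lesssim\|\delta\theta_0\|_{\dB^s_p}+S\lesssim\|\delta E_0\|_{\dB^s_p},
\]
uniformly in $T$. By Lemma~\ref{frame} and \eqref{interp}, this is the Lipschitz bound of Theorem~\ref{main}.

It remains to prove uniqueness. Take a dispersive solution in the gauge \eqref{heat} with the given data. Its harmonic representative has $\cN(T)\lesssim\ve$ by Proposition~\ref{apriori}. By Proposition~\ref{key}, its immersion agrees with $F$ up to an additive constant. By Lemmas~\ref{rep} and~\ref{comp}, the given solution is then obtained from $F$ by a pair $(y,\theta)$ in the ball. This pair solves the parabolic system, so it is the one constructed above. The proof of Theorem~\ref{main} is complete.\qed

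\end{document}
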